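\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{bm,booktabs,mdframed}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Alg}{\overline{\mathbb{Q}}}
\newcommand{\zero}{\mathcal{Z}}
\newcommand{\orbprob}{\textnormal{\textsc{Orbit}}}
\newcommand{\simskol}{\textnormal{\textsc{SimSkolem}}}

\title{On the Subspace Orbit Problem with Targets of\\ Logarithmic Dimension: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
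The Subspace Orbit Problem asks whether some power of a matrix maps a given vector into a given subspace. Bacik and Varonka proved it decidable for reduced systems of dimension~$d$ and targets of dimension $t\le 2\log_3 d$.

We give a one-page proof of this theorem. Looking only at the characteristic polynomial, we select $t+1$ roots such that every non-empty subset of them has at most two dominant elements for some absolute value. One dimension count then reduces the problem to the classical case of a recurrence sequence with at most two dominant roots. A small variation of the argument extends the range to $t\le 2\log_2 d-2$, which is the limit of the method up to an additive constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{linear dynamical system} (LDS) over the algebraic numbers is a pair $(A,\bm x)$ with $A\in\Alg^{d\times d}$ and $\bm x\in\Alg^d$. Its \emph{orbit} is the sequence $\bm x,A\bm x,A^2\bm x,\dots$. Kannan and Lipton~\cite{KL} showed how to test in polynomial time whether a rational orbit visits a given point, and they proposed replacing the point by a subspace.

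\begin{mdframed}
\textbf{\textsc{Subspace Orbit Problem.}}\\
Input: an LDS $(A,\bm x)$ and a subspace $S\subseteq\Alg^d$.\\
Question: is $A^n\bm x\in S$ for some $n\in\N$?
\end{mdframed}

Chonev, Ouaknine and Worrell~\cite{COW} solved the rational case with $\dim S\le 3$. Hyperplane targets lead to linear recurrence sequences (LRS), that is, to solutions $u=\langle u_n\rangle_{n\in\N}$ of a relation
\begin{equation}\label{eq:rec}
u_n=c_1u_{n-1}+\dots+c_du_{n-d}\qquad(n\ge d)
\end{equation}
with $c_1,\dots,c_d\in\Alg$ and $c_d\ne0$. The \emph{Skolem Problem} asks whether the set $\zero(u)=\{n\in\N:u_n=0\}$ is non-empty. It is decidable up to order~4~\cite{MST,Ver,Bac} and open from order~5 onwards.

\subsection*{The Reduced Subspace Orbit Problem}

We use the setting of Bacik and Varonka~\cite{BV}. Call a monic polynomial \emph{non-degenerate} if its roots are non-zero and no quotient of two distinct roots is a root of unity. An LDS is \emph{reduced} if the characteristic polynomial of $A$ is non-degenerate and every tail of the orbit spans $\Alg^d$. We write $\orbprob(d,t)$ for the Subspace Orbit Problem on reduced LDS of dimension~$d$ with $\dim S=t$. Its counterpart for sequences is the following.

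\begin{mdframed}
\textbf{\textsc{Simultaneous Skolem Problem.}}\\
Input: LRS $u^{(1)},\dots,u^{(k)}$.\\
Question: is $\zero(u^{(1)})\cap\dots\cap\zero(u^{(k)})$ non-empty?
\end{mdframed}

We write $\simskol(d,k)$ for the case in which the $k$ sequences are linearly independent solutions of one relation~\eqref{eq:rec} whose \emph{characteristic polynomial} $X^d-c_1X^{d-1}-\dots-c_d$ is non-degenerate.

\subsection*{Overview of the results}

Our purpose is to give a simpler proof of the main theorem of~\cite{BV}.

\begin{restatable}[Bacik--Varonka]{theorem}{mainresult}\label{thm:main}
If $d-k\le2\log_3d$, then $\simskol(d,k)$ is decidable. Equivalently, if $t\le2\log_3d$, then $\orbprob(d,t)$ is decidable.
\end{restatable}

As in~\cite{BV}, we look for a non-zero linear combination of the given LRS with so few dominant roots that its zeros can be computed by the theorem of Mignotte, Shorey, Tijdeman and Vereshchagin (Theorem~\ref{thm:mstv}). The difficulty is that an attempt to cancel some of the dominant roots may cancel all of them and expose many new ones. The proof in~\cite{BV}, the only earlier one that we know of, handles this by row reduction, following the rank of the dominant coefficients through an induction on~$t$. Its base cases are the order-4 Skolem Problem and three separate case analyses, for $t=4,5,6$.

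We avoid the difficulty by choosing the roots \emph{before} looking at the sequences. We find a divisor $f$ of the characteristic polynomial, of degree $t+1$, such that \emph{every} non-empty set of roots of $f$ has at most two dominant elements for some absolute value. The given LRS span a space of codimension~$t$, so some non-zero combination of them satisfies the recurrence defined by~$f$. It no longer matters which roots cancel in this combination. There are no ranks to follow, the base cases are trivial, and only the two-root case of Theorem~\ref{thm:mstv} is used. Section~\ref{sec:decid} contains the whole proof.

Several ingredients are due to others. Discarding dominant roots in an induction on $t$ is the strategy of~\cite{BV}. Comparing an absolute value with its complex conjugate comes from Bacik~\cite[Lemma~4.3]{Bac}, who builds on~\cite{MST,Ver}. The idea is developed in~\cite[Theorem~11 and Corollary~17]{BV}, and Lemma~\ref{lem:three} is a compact form of it. Elimination down to one LRS of order $t+1$ is used for $t\le3$ in~\cite{COW}. Our contribution is the condition on all subsets of the roots, which separates the choice of roots from the linear algebra.

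Section~\ref{sec:reach} is not needed for Theorem~\ref{thm:main}. It shows that the same argument recovers the three low-dimensional theorems of~\cite{BV} and improves the base of the logarithm.

\begin{restatable}{theorem}{refinedresult}\label{thm:refined}
$\orbprob(d,t)$ and $\simskol(d,d-t)$ are decidable whenever $d>b_t$, where $b_t$ is defined in~\eqref{eq:ab}. This includes $(d,t)=(6,4),(9,5),(12,6)$ and all pairs with $t\le2\log_2d-2$.
\end{restatable}

Table~\ref{tab} compares the bounds. Example~\ref{ex:cube} shows that a suitable linear combination need not exist once $t\ge2\log_2d+3$.

\begin{table}[h]
\centering
\begin{tabular}{lccccccc}
\toprule
$t$ & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
\midrule
Bacik and Varonka~\cite{BV} & 6 & 9 & 12 & 47 & 81 & 141 & 243\\
Theorem~\ref{thm:refined} & 6 & 9 & 12 & 18 & 25 & 36 & 50\\
\bottomrule
\end{tabular}
\caption{The least $d$ from which $\orbprob(d,t)$ is shown to be decidable.}\label{tab}
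\end{table}

\section{Preliminaries}\label{sec:prelim}

All polynomials denoted by $f$ or $g$ are monic, with algebraic coefficients and non-zero roots.

\subsection*{Algebraic Number Theory}

Fix a number field $\KK\subset\CC$ that contains the roots under consideration and is closed under complex conjugation. By an \emph{absolute value} we mean a non-trivial absolute value $|\cdot|_v$ on~$\KK$, which we often just call~$v$. The modulus $|\cdot|$ is one of them. Each $v$ has a \emph{conjugate} absolute value $\bar v$, given by $|x|_{\bar v}=|\bar x|_v$. We use Kronecker's theorem in the following form: if $x\in\KK^\times$ is not a root of unity, then $|x|_v>1$ for some~$v$.

An element $\lambda$ of a finite set $\Lambda\subset\KK^\times$ is \emph{$v$-dominant} if $|\lambda|_v\ge|\mu|_v$ for all $\mu\in\Lambda$. The $v$-dominant roots of a polynomial are the $v$-dominant elements of its set of roots, so they are counted \emph{without} multiplicity. Up to equivalence, only finitely many absolute values are non-constant on $\Lambda$: each is Archimedean or belongs to a prime ideal in the factorisation of an element of~$\Lambda$. These absolute values, and their dominant elements, can be computed.

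\subsection*{Linear Recurrence Sequences}

Let $V(g)$ be the $\Alg$-vector space of solutions of the relation~\eqref{eq:rec} with characteristic polynomial~$g$. Then $\dim V(g)=\deg g$, and $V(f)\subseteq V(g)$ whenever $f$ divides~$g$. Every non-zero $w\in V(g)$ has a unique expression
\[
w_n=P_1(n)\lambda_1^n+\dots+P_s(n)\lambda_s^n,
\]
where $s\ge1$, the $\lambda_i$ are distinct roots of $g$, and the $P_i$ are non-zero polynomials. We call $\lambda_1,\dots,\lambda_s$ the \emph{roots of $w$}.

The one deep result that we need is the following consequence of the theory of linear forms in logarithms. It also underlies~\cite{BV}. For this formulation and its proof, see~\cite[Theorem~1.4]{Bilu} or~\cite[Section~3]{Bac}.

\begin{theorem}[Mignotte--Shorey--Tijdeman~\cite{MST}, Vereshchagin~\cite{Ver}]\label{thm:mstv}
Let $g$ be non-degenerate and let $w\in V(g)$ be non-zero. Suppose that the set of roots of $w$ has
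\begin{enumerate}
\item[(a)] at most two dominant elements for some absolute value, or
\item[(b)] at most three dominant elements for some Archimedean absolute value.
\end{enumerate}
Then $\zero(w)$ is finite and can be computed.
\end{theorem}

Sequences satisfying (a) or (b) form the \emph{MSTV class}. Part~(b) is used only in Section~\ref{sec:reach}.

\section{Decidability}\label{sec:decid}

We first recall why the two halves of Theorem~\ref{thm:main} say the same thing.

\begin{proposition}[{\cite[Proposition~8]{BV}}]\label{prop:equiv}
$\orbprob(d,t)$ and $\simskol(d,d-t)$ reduce to each other.
\end{proposition}

\begin{proof}
Let $(A,\bm x)$ be reduced, with characteristic polynomial $g$. By the Cayley--Hamilton theorem, $\bm y\mapsto\langle\bm y^\top A^n\bm x\rangle_{n\in\N}$ maps $\Alg^d$ to $V(g)$. This linear map is injective because the orbit spans $\Alg^d$, so it is an isomorphism. It takes a basis of the annihilator of $S$ to $d-t$ independent LRS whose common zeros are the $n$ with $A^n\bm x\in S$. Conversely, any $d-t$ independent elements of $V(g)$, with $g$ non-degenerate, arise in this way: take $A$ to be multiplication by $X$ on $\Alg[X]/(g)$, take $\bm x=1$, and let $S$ be the annihilator of their preimages.
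\end{proof}

\subsection{Tame divisors}

\begin{definition}\label{def:tame}
A polynomial is \emph{tame} if every non-empty set of its roots has at most two dominant elements for some absolute value. The absolute value may depend on the set.
\end{definition}

\begin{lemma}\label{lem:three}
Let $g$ be non-degenerate, with at least two distinct roots of maximal modulus. Then there is an absolute value $v$ such that no root of $g$ is dominant for all three of $|\cdot|$, $|\cdot|_v$ and $|\cdot|_{\bar v}$.
\end{lemma}

\begin{proof}
Let $\alpha\ne\beta$ be roots of maximal modulus. By Kronecker's theorem, $|\beta|_v>|\alpha|_v$ for some~$v$. A root $\gamma$ that is dominant for both $v$ and $\bar v$ satisfies
\[
|\gamma\bar\gamma|_v=|\gamma|_v\,|\gamma|_{\bar v}\ \ge\ |\beta|_v\,|\alpha|_{\bar v}\ >\ |\alpha|_v\,|\alpha|_{\bar v}=|\alpha\bar\alpha|_v .
\]
Hence $\gamma\bar\gamma\ne\alpha\bar\alpha$, and $\gamma$ does not have maximal modulus.
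\end{proof}

\begin{proposition}\label{prop:tame}
Let $t\in\N$. Every non-degenerate polynomial $g$ of degree $d\ge3^{t/2}$ has a tame divisor of degree $t+1$.
\end{proposition}

\begin{proof}
We use induction on $t$. If $t\le1$, then $d\ge t+1$, and any divisor of degree $t+1$ is tame because it has at most two roots. Let $t\ge2$, so that $d\ge3$.

\textbf{Case (1)}: \emph{$g$ has at most two dominant roots for some absolute value $v$.}
Let $\lambda$ be one of them. Since $d-1\ge d/\sqrt3\ge3^{(t-1)/2}$, the polynomial $g/(X-\lambda)$ has a tame divisor $f$ of degree~$t$. Then $(X-\lambda)f$ is a tame divisor of~$g$. Indeed, a set of its roots that omits $\lambda$ is a set of roots of~$f$. In a set that contains $\lambda$, every $v$-dominant element is a $v$-dominant root of~$g$.

\textbf{Case (2)}: \emph{$g$ has at least three dominant roots for every absolute value.}
By Lemma~\ref{lem:three}, there are three absolute values such that each root is non-dominant for at least one of them. So for one of the three, say $v$, the non-dominant roots, taken with their multiplicities, form a divisor of $g$ of degree at least $d/3\ge3^{(t-2)/2}$. This divisor has a tame divisor $f$ of degree $t-1$. Let $\lambda\ne\mu$ be $v$-dominant roots of~$g$. Then $(X-\lambda)(X-\mu)f$ is a tame divisor of~$g$. Indeed, a set of its roots that omits both $\lambda$ and $\mu$ is a set of roots of~$f$. In any other set, the $v$-dominant elements are among $\lambda$ and~$\mu$.
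\end{proof}

Since dominant roots can be computed, so can the divisor.

\subsection{Solving \simskol}

\mainresult*

\begin{proof}
Let $C\subseteq V(g)$ be the span of an instance $u^{(1)},\dots,u^{(k)}$ of $\simskol(d,k)$, and put $t=d-k$. By hypothesis $d\ge3^{t/2}$, so Proposition~\ref{prop:tame} gives a tame divisor $f$ of $g$ of degree $t+1$. The subspaces $C$ and $V(f)$ of $V(g)$ satisfy
\[
\dim C+\dim V(f)=k+(t+1)>d=\dim V(g).
\]
Solving a linear system therefore yields a non-zero $w\in C\cap V(f)$. The roots of $w$ form a non-empty set of roots of $f$, so at most two of them are dominant for some absolute value. By Theorem~\ref{thm:mstv}(a), we can compute the finite set $\zero(w)$. As $w\in C$, this set contains every common zero of $u^{(1)},\dots,u^{(k)}$, and we test its elements one by one. The claim about $\orbprob(d,t)$ follows by Proposition~\ref{prop:equiv}.
\end{proof}

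The algorithm is uniform in $d$ and $k$, and it returns all the common zeros.

\section{The Reach of the MSTV Class}\label{sec:reach}

Case~(2) above may discard two thirds of the roots in order to gain two. When all roots have the same modulus, it need only discard one half. To exploit this, set $a_t=b_t=t$ for $0\le t\le3$ and
\begin{equation}\label{eq:ab}
a_t=2a_{t-2},\qquad b_t=a_t+b_{t-3}\qquad(t\ge4).
\end{equation}
Both sequences are strictly increasing, by induction. Call a polynomial \emph{weakly tame} if every non-empty set of its roots satisfies condition (a) or (b) of Theorem~\ref{thm:mstv}.

\begin{proposition}\label{prop:weak}
Let $g$ be non-degenerate of degree $d$. Suppose that either
\begin{enumerate}
\item[(i)] $d>a_t$ and all roots of $g$ have the same modulus, or
\item[(ii)] $d>b_t$.
\end{enumerate}
Then $g$ has a weakly tame divisor of degree $t+1$.
\end{proposition}

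\begin{proof}
We use induction on $t$, treating (i) before (ii). For $t\le3$, any divisor of degree $t+1$ will do. Indeed, a set of at most three roots satisfies~(b). A set of four roots either has a single element of maximal modulus or, by Lemma~\ref{lem:three}, has at least $\lceil4/3\rceil=2$ non-dominant elements for some absolute value. Either way it satisfies~(a).

Let $t\ge4$. If $g$ has at most two dominant roots for some absolute value, we argue as in Case~(1) of Proposition~\ref{prop:tame}, using $a_t>a_{t-1}$ or $b_t>b_{t-1}$. So assume that $g$ has at least three dominant roots for every absolute value.

Under (i), Lemma~\ref{lem:three} gives $v$ such that no root is dominant for both $v$ and~$\bar v$. For one of the two, the non-dominant roots form a divisor of degree at least $d/2>a_{t-2}$. It has a weakly tame divisor of degree $t-1$, and we adjoin two dominant roots as in Case~(2).

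Under (ii), write $g=g_0g_1$, where $g_0$ collects the roots of maximal modulus with their multiplicities. If $\deg g_0>a_t$, apply (i) to~$g_0$. Otherwise $\deg g_1>b_{t-3}$, so $g_1$ has a weakly tame divisor $f$ of degree $t-2$. Multiply $f$ by three distinct linear factors of~$g_0$. A set of roots of the product either consists of roots of $f$ or has at most three elements of maximal modulus, so the product is weakly tame.
\end{proof}

\refinedresult*

\begin{proof}
For $d>b_t$, repeat the proof of Theorem~\ref{thm:main} with the divisor from Proposition~\ref{prop:weak} and both parts of Theorem~\ref{thm:mstv}. We have $b_4=5$, $b_5=8$ and $b_6=11$. Finally, induction gives $a_t\le3\cdot2^{(t-3)/2}$, and then $b_t<2^{t/2+1}$ because $3+2<2^{5/2}$. So $t\le2\log_2d-2$ implies $d>b_t$.
\end{proof}

Bacik and Varonka~\cite[Example~21]{BV} construct instances, with $t>d/3$, in which no non-zero linear combination lies in the MSTV class. These show that $b_4$, $b_5$ and $b_6$ are the exact thresholds for the method. Using Gaussian primes as they do, we show that such instances already exist for logarithmic~$t$.

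\begin{example}\label{ex:cube}
Let $m=\lceil\log_2d\rceil$ and $2m+1\le t<d$. Choose Gaussian primes $\pi_1,\dots,\pi_m$ above distinct rational primes congruent to $1$ modulo~$4$, and a set $E\subseteq\{0,1\}^m$ of size~$d$. For $e\in E$ put
\[
\lambda_e=\prod_{j=1}^m(\pi_j/\bar\pi_j)^{e_j},\qquad z(e)=\sum_{j=1}^m2^je_j .
\]
By unique factorisation, the $\lambda_e$ are distinct and $g=\prod_{e\in E}(X-\lambda_e)$ is non-degenerate. Let $C\subseteq V(g)$ consist of the sequences $w_n=\sum_ec_e\lambda_e^n$ that satisfy the $2m+1$ equations
\[
\sum_ec_e=0,\qquad\sum_ec_e\,e_j=0,\qquad\sum_ec_e\,e_j\,z(e)=0\qquad(1\le j\le m).
\]
Then $\dim C\ge d-t$, so $C$ contains an instance of $\simskol(d,d-t)$.

Let $w\in C$ be non-zero, with support $T=\{e:c_e\ne0\}$. The equations imply that the sums of $c_e$ and of $c_ez(e)$ vanish over each \emph{facet} $\{e\in E:e_j=0\}$ or $\{e\in E:e_j=1\}$. Since $z$ is injective, $T$ meets each facet in no points or in at least three. In particular $|T|\ge3$, so $T$ meets two opposite facets and $|T|\ge6$.

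For Archimedean $v$ we have $|\lambda_e|_v=1$ for all $e$, so $w$ has at least six dominant roots. For non-Archimedean $v$, the value $|\lambda_e|_v$ depends on at most one coordinate of~$e$. The dominant roots then correspond to all of $T$ or to its non-empty intersection with a facet, so there are at least three. Thus no non-zero element of $C$ lies in the MSTV class.
\end{example}

\end{document}
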